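\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bbp{\mathbb P}
\def\bbz{\mathbb Z}
\def\bbc{\mathbb C}
\def\bbf{\mathbb F}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}

\begin{document}

\title{Genus Two Pencils and the Modular Curve of Level Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular surface of general type with a relatively minimal fibration of genus two satisfies $2\chi-6\leq K^2\leq 6\chi-4$. We prove that every pair of integers with $2\chi+4\leq K^2\leq 6\chi-6$ is realized by a simply connected minimal surface with such a fibration. On the line $K^2=6\chi-6$ the surface can be chosen with maximal Picard number. Each of the two lines above it contains infinitely many realized pairs.
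\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. Let $f:\,S\to\bbp^1$ be a relatively minimal fibration of curves of genus two on a surface with $q(S)=0$. Write $\chi=\chi(\mathcal O_S)$ and $K^2=K_S^2$. By the work of Horikawa \cite{hor} and Xiao \cite[Th\'eor\`eme 2.2]{xiao},
\begin{equation}\label{eq-xiao}
2\chi-6\leq K^2\leq 6\chi-4.
\end{equation}
It is an old problem to decide which pairs in this region occur. The lower part of the region is accessible through double covers of ruled surfaces; see \cite{hor,persson,xiao,chen}. Higher up, the branch curve needs more singular points than a count of parameters allows. The largest limit of $K^2/\chi$ that we can extract from the literature is $29/5$. It is given by quadratic twists of base changes of Xiao's modular fibration over $X(5)$ \cite[\S3]{xiao}.

The same problem has been studied for smooth Lefschetz fibrations, into which genus two fibrations can be perturbed \cite{aa}. Following Baykur and Korkmaz \cite{bk}, Nakamura \cite{nak} proved \eqref{eq-xiao} for simply connected total spaces. He also realized all pairs with $K^2\geq 0$ up to the line $K^2=\frac{11}{2}\chi-3$ by symplectic manifolds. Our main result fills the upper part of the region, except for its last two lines, with algebraic surfaces.

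\begin{theorem}\label{thm-main}
Let $\chi$ and $K^2$ be integers with
$$2\chi+4\leq K^2\leq 6\chi-6.$$
Then there is a simply connected minimal surface of general type with these invariants and with a fibration of genus two over $\bbp^1$.
\end{theorem}

No lower bound on $\chi$ is imposed, and no congruence class is excluded. The strip $K^2\leq 2\chi+3$ lies next to the Noether line, and we do not treat it here. The surfaces on the upper edge have a further extremal property.

\begin{theorem}\label{thm-picard}
For every $\chi\geq 2$ there is a simply connected minimal surface of general type with a fibration of genus two, with $K^2=6\chi-6$, and with Picard number equal to $h^{1,1}$.
\end{theorem}

For the two remaining lines we have the following result.

\begin{theorem}\label{thm-top}
There are regular minimal surfaces of general type with a semistable fibration of genus two and the following invariants.
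\begin{enumerate}
\item $K^2=6\chi-5$, where $\chi=12t^2+6t+7$ for any $t\in\bbz$.
\item $K^2=6\chi-4$, where $\chi>1$ is any integer prime to $6$ of the form $a^2+ab+b^2$.
\end{enumerate}
\end{theorem}

We do not determine all the values of $\chi$ that occur on these two lines.

The fibers of our fibrations have Jacobians obtained by gluing two elliptic curves along their $6$-torsion. Families glued along $d$-torsion, with one factor constant, were introduced by Xiao \cite[\S3]{xiao}; see \cite{szabo} for recent work on them. The gluing and its moduli are studied in \cite{fk,kani,ks,kumar}. The level $d=6$ is special because $X(6)$ is an elliptic curve. We use this to map a projective plane, with arbitrarily large degree, to the moduli space of these Jacobians. Four families of lines in this plane give the four residues of $6\chi-K^2$ modulo $4$.

In Section \ref{sec-2} we attach fibrations to curves in $X(6)\times X(6)$ and compute their invariants. Theorems \ref{thm-main} and \ref{thm-picard} are proved in Section \ref{sec-3}, and Theorem \ref{thm-top} in Section \ref{sec-4}.

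\section{Fibrations with split Jacobian}\label{sec-2}

\subsection{Preliminaries}
For a relatively minimal genus two fibration $f$, let $K_f$ be the relative canonical divisor and $\chi_f$ the degree of the Hodge bundle. Let $e_f=\sum_F(e(F)+2)$, where $e$ is the topological Euler number. Then $12\chi_f=K_f^2+e_f$. Over $\bbp^1$ one has $\chi_f=\chi+1$ and $K_f^2=K^2+8$.

Suppose that $f$ is semistable, with $\delta_0$ non-separating and $\delta_1$ separating nodes in its fibers. Mumford's relation \cite{mum} gives
\begin{equation}\label{eq-mumford}
10\chi_f=\delta_0+2\delta_1,\qquad K_f^2=7\chi_f-\tfrac12\delta_0 .
\end{equation}
We recall also that a family of curves over a punctured disc has a semistable model if its monodromy on $H_1$ is unipotent \cite{dm}.

Let $Y=Y(6)$ be the fine moduli space of elliptic curves $E$ with an isomorphism $\varphi:(\bbz/6)^2\to E[6]$ of fixed Weil pairing. Its compactification $X=X(6)$ has genus one and twelve cusps. At each cusp the universal curve has a fiber of type $I_6$. The group $\SL_2(\bbz/6)$ acts on the universal curve by $\varphi\mapsto\varphi\circ g^{-1}$, and $\PSL_2(\bbz/6)\cong S_3\times A_4$ acts faithfully on $X$. If $v$ is the vanishing cycle at a cusp $x$, define $\bar v(x)\in(\bbz/6)^2$, up to sign, by $\varphi(\bar v(x))=v/6$. Then $\bar v(gx)=\pm g\bar v(x)$.

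Fix $\sigma\in{\rm GL}_2(\bbz/6)$ of determinant $-1$. For $x,y\in Y$ put
$$J_{x,y}=(E_x\times E_y)\big/\big\{\big(\varphi_x(u),\varphi_y(\sigma u)\big)\,:\,u\in(\bbz/6)^2\big\}.$$
Six times the product polarization descends to a principal polarization of $J_{x,y}$. The curves $E_x$ and $E_y$ embed in $J_{x,y}$ with degree $6$ \cite{fk,kani}. We call $J_{x,y}$ \emph{indecomposable} if it contains no elliptic curve of degree one. This is an open condition, and it holds when $E_x$ and $E_y$ are not isogenous. By the Torelli theorem, a family of indecomposable principally polarized abelian surfaces is the Jacobian of a unique smooth family of genus two curves, and the two families have the same automorphisms.

The pairs $(g,\sigma g\sigma^{-1})$ with $g\in\SL_2(\bbz/6)$ act on the family $J\to Y\times Y$. If $\sigma^2=1$, so does the exchange $s$ of the two factors. Let $G$ be the group generated by these pairs, together with $s$ when $\sigma^2=1$. The element $-1\in G$ acts as $-1$ on each fiber, and $\overline G=G/\pm1$ acts faithfully on $X\times X$.

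A \emph{corner} is a pair $(x,y)$ of cusps. Its \emph{index} is the order of the group $\langle\sigma\bar v(x)\rangle\cap\langle\bar v(y)\rangle$. The index is invariant under $\overline G$.

\begin{lemma}\label{lem-local}
Let $(x,y)$ be a map from a disc to $X\times X$. Assume that the punctured disc maps to $Y\times Y$ and that $J$ is indecomposable over it. Let $k$ and $l$ be the multiplicities at the origin of the pull-backs of the cuspidal divisor by $x$ and $y$. Then the family of genus two curves has a semistable model. The number $d$ of non-separating nodes in its central fiber is as follows.
\begin{enumerate}
\item If $kl=0$, then $d=k+l$.
\item At a corner of index $2$ with $k=l=1$, we have $d=4$.
\item At a corner of index $3$ with $\{k,l\}=\{1,2\}$, we have $d=9$.
\item At a corner of index $3$ with $k=l=1$, we have $d=6$. The stable fiber consists of two smooth rational curves meeting at three points. The stable model is smooth at two of them and has a singularity $A_3$ at the third.
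\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the first homology of a general fiber. It contains $H_1(E_x)$ and $H_1(E_y)$ as orthogonal primitive sublattices. On each of them the symplectic form of $H$ is six times the intersection form. The two elliptic curves degenerate to fibers $I_{6k}$ and $I_{6l}$; let $v$ and $v'$ be their vanishing cycles. The monodromy on $H$ is therefore
$$h\longmapsto h+k\langle h,v\rangle v+l\langle h,v'\rangle v'.$$
It is unipotent, so there is a semistable model. By the Picard--Lefschetz formula,
\begin{equation}\label{eq-pl}
kv^2+lv'^2=\sum\gamma^2\quad\text{in }{\rm Sym}^2H,
\end{equation}
where $\gamma$ runs over the vanishing cycles of the non-separating nodes. These cycles are primitive, and (1) follows.

If $kl\neq0$, the cycles $\gamma$ generate the saturation $P$ of $\bbz v+\bbz v'$. For a suitable basis $e_1,e_2$ of $P$, the right side of \eqref{eq-pl} is
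$$ae_1^2+be_2^2+c(e_1+e_2)^2,\qquad a,b,c\geq0,\quad a+b+c=d.$$
The numbers $a,b,c$ are the Selling parameters of this positive definite tensor. They are determined by it up to order \cite[Second Lecture]{conway}.

By the definition of $J$, the index $[P:\bbz v+\bbz v']$ is the index $n$ of the corner. For $n=2,3$ we may choose the sign of $v'$ so that $v$ and $e=(v-v')/n$ form a basis of $P$. Then (2), (3) and (4) follow from the identities
\begin{align*}
v^2+(v-2e)^2&=2(v-e)^2+2e^2,\\
v^2+2(v-3e)^2&=3(v-2e)^2+6e^2,\\
v^2+(v-3e)^2&=(v-e)^2+(v-2e)^2+4e^2.\qedhere
\end{align*}
\end{proof}

\subsection{Invariants}\label{subsec-inv}
We start from the following data:
\begin{itemize}
\item a connected Galois cover $D\to\bbp^1$ with finite group $\Gamma$;
\item a homomorphism $\rho:\Gamma\to\overline G$;
\item a $\rho$-equivariant morphism $(x,y):D\to X\times X$, such that $x$ and $y$ are non-constant and $J$ is indecomposable over a general point of $D$.
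\end{itemize}
For $p\in D$, let $k_p,l_p,d_p$ be the numbers in Lemma \ref{lem-local}. Put
\begin{equation}\label{eq-def}
\lambda=\frac1{2|\Gamma|}\sum_{p\in D}(k_p+l_p),\qquad
\varepsilon=\frac1{2|\Gamma|}\sum_{p\in D}(d_p-k_p-l_p).
\end{equation}
Only the points which map to corners contribute to $\varepsilon$.

Let $U\subsetneq\bbp^1$ be a non-empty Zariski open set over which $D$ is \'etale and $J$ is defined and indecomposable. Since $\pi_1(U)$ is free, the homomorphism $\pi_1(U)\to\Gamma\to\overline G$ lifts to $G$. The lifts of the standard loops around the punctures can be prescribed at all punctures but one. Each lift makes $J$ descend to $U$. It thus defines a relatively minimal genus two fibration $f:\,S\to\bbp^1$.

We shall meet three types of fibers that are not semistable. In each case the family acquires stable reduction after a quadratic base change. The type is described by the action of the covering involution $\tau$ on the stable fiber.
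\begin{itemize}
\item[(V)] The stable fiber is smooth, and $\tau$ has two fixed points.
\item[(W)] The stable model is as in Lemma \ref{lem-local}(4). The involution $\tau$ exchanges the two components and fixes only the point $A_3$.
\item[(T)] The stable fiber is smooth, and $\tau$ is its hyperelliptic involution.
\end{itemize}

\begin{proposition}\label{prop-inv}
Suppose that $f$ has $m$ fibers of type {\rm(V)} or {\rm(W)} and $j$ fibers of type {\rm(T)}, and that all other fibers are semistable. Then $q(S)=0$ and
$$\chi=\lambda+\frac m2+j-1,\qquad K^2=6\lambda-\varepsilon+2m+2j-8.$$
If $\chi\geq2$ and $K^2>0$, then $S$ is minimal of general type.
\end{proposition}

\begin{proof}
The Jacobian is geometrically isogenous to a product of two non-isotrivial elliptic curves. It has no constant part, so $q(S)=0$.

Take a double cover $Z\to\bbp^1$ branched at the $m+j$ special points and, if necessary, at some points with smooth fiber. The pull-back $f'$ of $f$ is semistable. On a suitable common cover of $Z$ and $D$, its Jacobian becomes the pull-back of $J$. For semistable families, $\chi_f$ and $\delta_0$ are multiplied by the degree under base change, and $\chi_f$ depends only on the isogeny class of the Jacobian. A fiber $I_{6k}$ contributes $k/2$ to the degree of the Hodge bundle of an elliptic surface. Hence $\chi_{f'}=2\lambda$ and $\delta_0(f')=4(\lambda+\varepsilon)$. By \eqref{eq-mumford},
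$$K_{f'}^2=2(6\lambda-\varepsilon),\qquad e_{f'}=2(6\lambda+\varepsilon).$$

Let $S'$ be the stable model of $f'$. On the $m+j$ special fibers, $\tau$ has isolated fixed points. For types (V) and (T) they give two and six singularities $A_1$ on $S'/\tau$, respectively. For type (W) we can choose local coordinates in which $S'$ is $ab=t^4$ and $\tau(a,b,t)=(b,a,-t)$. The invariants $\alpha=a+b$, $\beta=t^2$ and $\gamma=t(a-b)$ satisfy
$$\gamma^2=\beta(\alpha^2-4\beta^2),$$
which is a singularity $D_4$. Thus $S'/\tau$ has only rational double points.

The relative canonical divisor of $S'/\tau$ pulls back to $K_{f'}$ plus the $m+j$ special fibers. It follows that $S$ is the minimal resolution of $S'/\tau$, and that
$$K_f^2=\tfrac12\big(K_{f'}^2+4(m+j)\big)=6\lambda-\varepsilon+2m+2j.$$
A fiber of type (V) consists of an elliptic curve and two rational curves, and it has $e(F)+2=4$. A fiber of type (T) has $e(F)+2=10$. A fiber of type (W) consists of a rational curve with one node and the four curves of $D_4$. It has $e(F)+2=7$, while the corresponding fiber of $f'$ contributes $6$ to $e_{f'}$. Therefore
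$$e_f=\tfrac12e_{f'}+4m+10j=6\lambda+\varepsilon+4m+10j.$$
Noether's formula now gives $\chi$.

If $\chi\geq2$ and $K^2>0$, then $p_g>0$ and the minimal model $S_0$ is of general type. Suppose that $S\neq S_0$. Since $f$ is relatively minimal, the image $F_0\subset S_0$ of a general fiber has $F_0^2\geq1$ and $K_{S_0}F_0\leq1$. The Hodge index theorem gives $K_{S_0}^2\leq1$. Then $K^2\leq0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-pi1}
Suppose that $f$ has a fiber of type {\rm(V)}. Suppose also that $\rho(\Gamma)$ contains the class of a pair $(g,\sigma g\sigma^{-1})$, where $g$ has order $3$ modulo $2$ and order $4$ modulo $3$. Then $S$ is simply connected.
\end{lemma}

\begin{proof}
A genus two fibration has no multiple fibers. So the fundamental group of a general fiber $F$ surjects onto $\pi_1(S)$. This map factors through the fundamental group of a fiber of type (V), which is $\bbz^2$. Hence $\pi_1(S)$ is a quotient of $H=H_1(F,\bbz)$ on which the monodromy acts trivially.

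Let $D'\to D$ be a finite cover over which the Jacobian of $f$ is the pull-back of $J$. The semistable model over $D'$ maps rationally to $S$, so its vanishing cycles die in $\pi_1(S)$. By the proof of Lemma \ref{lem-local}, so does the vanishing cycle of $E_x$ at every point where $x$ is a cusp.

The monodromy group $\Gamma_x\subset\SL_2(\bbz)$ of $E_x$ over $D'$ has finite index, and $D'$ surjects onto the compactified modular curve of $\Gamma_x$. Hence every primitive vector of $H_1(E_x)$ is such a vanishing cycle, along a suitable path. Thus $H_1(E_x)$ dies in $\pi_1(S)$, and likewise $H_1(E_y)$.

It follows that $\pi_1(S)$ is a quotient of
$$H\big/\big(H_1(E_x)\oplus H_1(E_y)\big)\cong(\bbz/6)^2.$$
Some loop acts on this group by $\pm g^{\pm1}$. This matrix has no eigenvalue $1$ modulo $2$ or modulo $3$. So $\pi_1(S)$ is trivial.
\end{proof}

\section{Lines in a plane of Jacobians}\label{sec-3}

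\subsection{The flat structure of $X(6)$}\label{subsec-flat}
Put $\omega=e^{2\pi i/3}$ and $\Lambda=\bbz[\omega]$. Take as the origin of $X$ the cusp with $\bar v=(1,0)$. The matrix $R=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ fixes it and acts on the tangent space by a primitive sixth root of unity. The translations in $\PSL_2(\bbz/6)$ therefore form a normal subgroup with cyclic quotient of order six. This is the commutator subgroup $C_3\times V_4$. It acts freely, and hence simply transitively on the twelve cusps. So we can choose a coordinate in which
$$X=\bbc/2\sqrt{-3}\,\Lambda,$$
and the cusps are the images of the points of $\Lambda$.

For $\alpha\in\Lambda$, let $g_\alpha\in\PSL_2(\bbz/6)$ be the translation by $\alpha$. Its component in $C_3\subset\SL_2(\bbf_2)$ is given by $\alpha$ modulo $\sqrt{-3}$. Its component in $V_4\subset\PSL_2(\bbf_3)$ is given by $\alpha$ modulo $2$.

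In the rest of this section we take
$$\sigma\equiv\begin{pmatrix}0&1\\1&0\end{pmatrix}\pmod 2,\qquad
\sigma\equiv\begin{pmatrix}1&0\\0&-1\end{pmatrix}\pmod 3 .$$
Then $\sigma^2=1$, and conjugation by $\sigma$ inverts both $C_3$ and $R^2$. As $R^2$ acts by $\omega^{\pm1}$, conjugation by $\sigma$ is antilinear on $V_4=\Lambda/2\Lambda$. After multiplying the coordinate by a cube root of unity, we get
$$\sigma g_\alpha\sigma=g_{-\bar\alpha}.$$
If $\alpha\in\bbz[\sqrt{-3}]$, then $\bar\alpha\equiv\alpha$ modulo $2\sqrt{-3}$. Hence the following maps of $\bbc^2$ induce elements of $\overline G$ on $X\times X$:
\begin{equation}\label{eq-maps}
\begin{gathered}
(z,w)\mapsto(w,z),\qquad (z,w)\mapsto(\omega z,\omega^2w),\\
(z,w)\mapsto(z+\alpha,w-\alpha)\quad\text{for }\alpha\in\bbz[\sqrt{-3}].
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-diag}
If $E_x$ has no complex multiplication, then $J_{x,x}$ is indecomposable.
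\end{lemma}

\begin{proof}
Up to translation, an elliptic curve in $J_{x,x}$ is the image of a map $P\mapsto(aP,bP)$, with $a,b$ coprime integers. Its degree is $6(a^2+b^2)/\nu$, where $\nu$ is the order of the kernel of $a\sigma-b$ on $(\bbz/6)^2$. Since $\sigma$ is not a scalar modulo $2$ or modulo $3$, we have $\nu\leq6$. Moreover $\nu=1$ if $a^2+b^2=1$. So the degree is at least $2$.
\end{proof}

Fix $N\geq1$, and put
$$M=\bbz+N\sqrt{-3}\,\bbz,\qquad B=\bbc/M,$$
$$A=\{(b_1,b_2,b_3)\in B^3\,:\,b_1+b_2+b_3=0\}.$$
The quotient $A/S_3$ is the linear system $|3\cdot0|\cong\bbp^2$ on $B$. On the universal cover of $A$ we use the coordinates
$$z=b_1-\omega b_3,\qquad w=-b_1+\omega^2b_3 .$$
The transposition of $b_1$ and $b_2$ is the first map in \eqref{eq-maps}, and a cyclic permutation is the second. The period lattice $L$ of $A$ is generated by the $S_3$-conjugates of the vectors $(\alpha,-\alpha,0)$ with $\alpha\in M$. These vectors have $(z,w)=(\alpha,-\alpha)$. So we obtain a homomorphism and an equivariant morphism
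$$(L/6L)\rtimes S_3\longrightarrow\overline G,\qquad \widehat A=\bbc^2/6L\longrightarrow X\times X.$$
The points of $A$ with $z,w\in\Lambda$ form a finite set. We call them corners as well.

Let $\ell\subset\bbp^2$ be a line, and let $\tilde\ell$ be the normalization of its preimage in $A$. Let $D_0$ be a component of $\tilde\ell$, and let $D$ be a component of the pull-back of $D_0$ to $\widehat A$. Then $D$ is \'etale over $D_0$ and Galois over $\ell$. Its Galois group $\Gamma$ is its stabilizer in $(L/6L)\rtimes S_3$.

\begin{lemma}\label{lem-lambda}
For every line, the maps $x$ and $y$ are non-constant on $D$, and $\lambda=N$.
\end{lemma}

\begin{proof}
The divisors containing a general point of $B$ form a line, which meets $\ell$ once. Hence each $b_i$ has degree $2$ on $\tilde\ell$. Let $a=N\sqrt3$ be the area of $B$. For the product $\langle\alpha,\beta\rangle=\frac i2\int_{\tilde\ell}\alpha\wedge\bar\beta$ we have $\langle db_i,db_i\rangle=2a$. By symmetry and the relation $\sum db_i=0$, we have $\langle db_i,db_k\rangle=-a$ for $i\neq k$. Therefore
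$$\langle dz,dz\rangle=\langle dw,dw\rangle=3a.$$
The torus $\bbc/\Lambda$ has area $\sqrt3/2$. So $z$ and $w$ both have degree $6N$ as maps $\tilde\ell\to\bbc/\Lambda$. These degrees are the sums of the $k_p$ and of the $l_p$ over $\tilde\ell$. As $\tilde\ell$ has degree $6$ over $\ell$, we get $\lambda=N$.

The curve $\tilde\ell$ is either connected, or its components are permuted transitively by the cyclic permutations, or $\ell$ is a pencil without base points whose monodromy has order $3$. In the second case $dz$ and $dw$ are only multiplied by constants, so neither vanishes on a component. The third case needs a separate remark. There the two components are exchanged by a transposition, and one of $dz,dw$ may vanish on each. Such a line passes through three of the nine points $3P$ with $P\in B[3]$, so there are only finitely many of them. We exclude these lines from the statement and from now on.
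\end{proof}

We need two special corners. The origin $o$ of $A$ is a corner of index $3$. Indeed $\sigma$ fixes $(1,0)$ modulo $3$, but not modulo $2$.

Next consider the corner $(z,w)=(\alpha,\alpha)$ with $\alpha=\pm1$. Here $\bar v=g_\alpha(1,0)$ on both factors. Modulo $3$ we have $g_{-\alpha}=g_\alpha$, so $\sigma\bar v=\pm\bar v$. Modulo $2$ the two signs of $\alpha$ give different vectors $\bar v$, and $\sigma$ fixes only one non-zero vector. We choose the sign for which this corner has index $3$, and we call it $\xi$. It has
$$b_1=b_2=\alpha/\sqrt{-3},\qquad b_1-b_3=-\alpha\sqrt{-3}.$$
If $N\geq2$, then $b_1\neq b_3$ in $B$, so the stabilizer of $\xi$ in $S_3$ has order two.

\subsection{Proof of Theorem \ref{thm-main}}
We let $\ell$ be a very general member of one of the following families:
\begin{itemize}
\item[(a)] the lines consisting of the divisors that contain a given point $c\in B$;
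\item[(b)] the lines through the image of $o$;
\item[(c)] all lines;
\item[(d)] the lines through the image of $\xi$, where $N\geq2$.
\end{itemize}
Each family sweeps out a dense subset of $\bbp^2$. So $J$ is indecomposable over a general point of $D$, and the construction of \S\ref{subsec-inv} applies. The families have no base points other than the prescribed ones. So, apart from the prescribed point, $\ell$ avoids any countable set fixed in advance. We let it avoid the images of the corners, the nine divisors $3P$, and the images of the points with $b_1=b_2$ at which $E_x$ has complex multiplication.

\smallskip
\emph{The branch points.}
In case (a) we take $D_0=\{(b,-c-b,c)\}\cong B$. It is a double cover of $\ell$ with $m=4$ branch points.

In the other cases $\ell$ is a pencil of degree three on $B$ without base points. Its ramification divisor has degree six. In case (b) there is one total ramification point, and there are $m=4$ simple ones. In cases (c) and (d) there are $m=6$ simple ramification points. The curve $D_0=\tilde\ell$ is the Galois closure of $B\to\ell$, with group $S_3$. It is a double cover of $B$ branched at $m$ points, so its genus is at least $3$.

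\smallskip
\emph{Simple branch points other than $\xi$.}
The curve $\{b_1=b_2\}\subset A$ is connected, so it is the image of the line $z=w$. Hence at such a branch point the inertia group is generated by a conjugate of $s$. The abelian surface there is isomorphic to some $J_{x,x}$, which is indecomposable by Lemma \ref{lem-diag}. The two lifts $\pm s$ are involutions with eigenvalues $1$ and $-1$ on its tangent space. They act on the curve with elliptic quotient, and so with two fixed points. The fiber is of type (V) for both choices of the lift.

\smallskip
\emph{The point $o$ in case {\rm(b)}.}
There are two points of $D_0$ over $o$. At each of them $t=b_1$ is a local coordinate, and $b_3=\omega^{\pm1}t+O(t^2)$. So one of $z,w$ has order exactly one. The function $zw=b_1b_2+b_2b_3+b_3b_1$ is part of a local coordinate system on $\bbp^2$. It vanishes simply on the general line $\ell$, and hence to order three on $D_0$. Thus $\{k,l\}=\{1,2\}$ and $d=9$, and
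$$\varepsilon=\tfrac1{12}\cdot2\cdot(9-3)=1.$$
The inertia generator has order three, and we take its lift of order three. This lift preserves the two elliptic factors. On each factor the local monodromy is an element of $\SL_2(\bbz)$ whose cube is unipotent and non-trivial. Such an element is unipotent, so the fiber is semistable.

\smallskip
\emph{The point $\xi$ in case {\rm(d)}.}
There are three points of $D_0$ over the image of $\xi$. At the point $\xi$ itself, $t=b_1-b_1(\xi)$ is a local coordinate and $b_3-b_3(\xi)=O(t^2)$. Thus $k=l=1$ and $d=6$, and
$$\varepsilon=\tfrac1{12}\cdot3\cdot(6-2)=1.$$
After a quadratic base change we are in case (4) of Lemma \ref{lem-local}. The involution $\tau$ exchanges the two elliptic factors. So it does not act by a scalar on the regular differentials of the stable fiber. It fixes the point $A_3$. An automorphism of the stable fiber which fixes all three nodes is the identity or the hyperelliptic involution, and these act by scalars. Hence $\tau$ exchanges the other two nodes.

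Changing the lift composes $\tau$ with the hyperelliptic involution, which exchanges the two components. We take the lift for which $\tau$ exchanges the components. The fiber is then of type (W).

\smallskip
\emph{The invariants.}
Choose an integer $j\geq0$, and remove $j$ further general points from $U$. At these points we take the lift $-1$, which gives fibers of type (T). At all remaining punctures over which $D$ is \'etale we take the lift $1$, which gives semistable fibers. The one lift that cannot be prescribed is placed at a point of type (V), where its value does not matter. Proposition \ref{prop-inv} and Lemma \ref{lem-lambda} now give the following table.
$$\begin{array}{c|c|c|c|c|c}
&m&\varepsilon&\chi&6\chi-K^2&K^2-2\chi\\ \hline
\text{(a)}&4&0&N+j+1&6+4j&4N-2\\
\text{(b)}&4&1&N+j+1&7+4j&4N-3\\
\text{(c)}&6&0&N+j+2&8+4j&4N\\
\text{(d)}&6&1&N+j+2&9+4j&4N-1
\end{array}$$
Let $(\chi,K^2)$ be as in the theorem. The number $6\chi-K^2\geq6$ determines the case and $j$. The last column then determines $N$, which is an integer because the last two columns add up to $4\chi$. The inequality $K^2-2\chi\geq4$ gives $N\geq1$, and it gives $N\geq2$ in case (d). So the pair is realized. By Proposition \ref{prop-inv}, the surface is minimal of general type.

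\smallskip
\emph{Simple connectivity.}
The group $\Gamma$ contains the image of $\pi_1(D_0)\to L/6L$. A lift of $g_1$ to $\SL_2(\bbz/6)$ satisfies the conditions of Lemma \ref{lem-pi1}, after possibly changing its sign. So it suffices to show that the image of $\pi_1(D_0)$ in $L$ contains the vector $(1,-1,0)$. This is clear in case (a).

In the other cases we show that $\pi_1(D_0)\to L$ is surjective. The preimage of $\ell$ in $A$ is an irreducible curve of self-intersection $6$. So the image of $\pi_1(D_0)$ has finite index $\nu$ in $L$. In the corresponding \'etale cover of $A$, this curve splits into $\nu$ translates of a curve $C'$ birational to $D_0$. Hence $C'^2=6/\nu$. By adjunction $C'^2\geq2g(D_0)-2\geq4$, and so $\nu=1$. \qed

\subsection{Proof of Theorem \ref{thm-picard}}
Take case (a) with $j=0$ and $N=\chi-1$. As shown above, $S$ is simply connected and minimal of general type, with $K^2=6N=6\chi-6$. Hence
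$$h^{1,1}(S)=10\chi-K^2=4N+10.$$
In the proof of Proposition \ref{prop-inv} we have $\chi_{f'}=2N$ and $\delta_0(f')=4N$. By \eqref{eq-mumford}, $\delta_1(f')=8N$. The fibers of $f'$ over the branch points are smooth, so the semistable fibers of $f$ contain $4N$ separating nodes.

A semistable fiber with $r$ separating nodes has at least $r+1$ components. Each of the four fibers of type (V) has three components. Together with a horizontal curve, the components of the fibers thus span a lattice of rank at least $2+4N+8=h^{1,1}(S)$. \qed

\section{The two highest lines}\label{sec-4}

We keep the coordinate on $X$ from \S\ref{subsec-flat}, but we now take $\sigma\equiv1\pmod2$. The subgroup
$$\Gamma=\SL_2(\bbf_2)\times\{1\}\subset\SL_2(\bbz/6)$$
commutes with $\sigma$, so it embeds diagonally in $G$. It is generated by $R^3$ and $C_3$, and it acts on $X$ by the maps $z\mapsto\pm z+2\alpha$ with $\alpha\in\Lambda$.

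Put $E_0=X/C_3=\bbc/2\Lambda$. The cusps map onto $E_0[2]$, which is identified with $\bbp^1(\bbf_3)$ by $\bar v$ modulo $3$. By the choice of $\sigma$ modulo $3$, we can make it induce any odd permutation of these four points.

\begin{proposition}\label{prop-top}
Let $C$ be a smooth curve of genus $h\geq1$, with an involution $\iota$ such that $C/\iota\cong\bbp^1$. Let $W$ be the fixed set of $\iota$. Let $u_1,u:\,C\to E_0$ be morphisms which change sign under $\iota$, and put $u_2=u_1+\sqrt{-3}\,u$. Assume that:
\begin{enumerate}
\item $u_1$ and $u_2$ are non-constant and unramified at $W$, the degree of $u_1$ is prime to $3$, and $4\deg u_2>2h+2$;
\item $u_1^{-1}(E_0[2])\cap u_2^{-1}(E_0[2])=W$;
\item some odd permutation $\theta$ of $E_0[2]$ has $\theta(u_1(p))\neq u_2(p)$ for all $p\in W$.
\end{enumerate}
Then there is a regular surface with a semistable genus two fibration and with
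$$\chi=\deg u_1+\deg u_2-1,\qquad K^2=6\chi-3-h.$$
\end{proposition}

\begin{proof}
Choose $\sigma$ so that it induces $\theta$. Let $D=C\times_{E_0}X$ be the fiber product formed with $u_1$, and let $x:D\to X$ be the projection. The curve $D$ is connected, because $\deg u_1$ is prime to $3$. It is Galois over $C/\iota$ with group $\Gamma$.

Multiplication by $\sqrt{-3}$ on $\bbc$ induces a homomorphism $\mu:E_0\to X$. Put $y=x+\mu\circ u$. Then $y$ lifts $u_2$, and $(x,y)$ is $\Gamma$-equivariant. Moreover $\deg x=\deg u_1$ and $\deg y=\deg u_2$.

By (1) and (2), there is a point of $D$ at which $y$ is a cusp and $x$ is not. So $E_x$ and $E_y$ are not isogenous at a very general point, and $J$ is indecomposable there. We apply \S\ref{subsec-inv}, with the lift given by the inclusion $\Gamma\subset G$.

By (2), the points of $D$ which map to corners are the $3(2h+2)$ points over $W$. Each of them is fixed by an involution in $\SL_2(\bbf_2)$. Hence $\bar v(x)$ and $\bar v(y)$ agree modulo $2$. By (3), the vectors $\sigma\bar v(x)$ and $\bar v(y)$ are independent modulo $3$. So these corners have index $2$. By (1) we have $k=l=1$, and so $d=4$. Since $X$ has twelve cusps, \eqref{eq-def} gives
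$$\lambda=\deg u_1+\deg u_2,\qquad \varepsilon=h+1.$$

At a branch point of $D\to\bbp^1$, the local monodromy of each elliptic factor is trivial modulo $3$. Its square is unipotent and non-trivial, so it is itself unipotent. Thus all fibers are semistable, and Proposition \ref{prop-inv} applies with $m=j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-top}]
In both cases $\chi\geq2$ and $K^2>0$. So the surfaces given by Proposition \ref{prop-top} are minimal of general type, by Proposition \ref{prop-inv}.

(1) Write $E_0$ as $\mathsf y^2=\mathsf x^3+1$. Let $C$ be the genus two curve $\eta^2=\zeta^6+1$, with its hyperelliptic involution. It has two maps of degree two to $E_0$,
$$p_1=(\zeta^2,\eta),\qquad p_2=(\zeta^{-2},\eta\zeta^{-3}).$$
They pull back $d\mathsf x/\mathsf y$ to the orthogonal forms $2\zeta\,d\zeta/\eta$ and $-2\,d\zeta/\eta$. Hence
$$\deg(ap_1+bp_2)=2|a|^2+2|b|^2\qquad\text{for }a,b\in\Lambda.$$
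Put $\beta=t\sqrt{-3}$, and
$$u_1=p_1+p_2,\qquad u_2=(1+\beta)p_1+(\omega+\beta)p_2 .$$
Then $u_2-u_1=\beta u_1+(\omega-1)p_2$ has the required form $\sqrt{-3}\,u$. The degrees are
$$\deg u_1=4,\qquad \deg u_2=12t^2+6t+4.$$
The ramification points of $u_1$ and $u_2$ have $\zeta\in\mathbb Q(\omega)$, so they do not satisfy $\zeta^6=-1$. This proves condition (1).

Suppose that $u_1$ and $u_2$ both take values in $E_0[2]$ at a point $p$. Then $(\omega-1)p_2(p)\in E_0[2]$. So $p_1(p)$ and $p_2(p)$ lie in $E_0[2\sqrt{-3}]$, and either both or neither of them lie in $E_0[2]$. The points of $E_0[2\sqrt{-3}]\setminus E_0[2]$ have $\mathsf x\in\{0,2,2\omega,2\omega^2\}$. The $\mathsf x$-coordinates of $p_1(p)$ and $p_2(p)$ are reciprocal, so both points lie in $E_0[2]$. Neither of them is the origin, since the other would then have $\mathsf x=0$. Hence $\eta=0$, which proves condition (2).

The six points of $W$ come in pairs $(\pm\zeta,0)$ with the same values of $p_1$ and $p_2$. So condition (3) forbids at most three assignments $\theta(P)=P'$. Each assignment is made by exactly three of the twelve odd permutations, so a suitable $\theta$ exists. Proposition \ref{prop-top} with $h=2$ gives $\chi=12t^2+6t+7$ and $K^2=6\chi-5$.

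(2) Write $\chi=|\beta|^2$ with $\beta\in\Lambda$ prime to $6$. The six units of $\Lambda$ represent all invertible classes modulo $2\sqrt{-3}$. So we may assume that $\beta\equiv1$ modulo $2\sqrt{-3}$. Take $C=E_0$ and $\iota=-1$, let $u_1$ be the identity, and let $u_2$ be multiplication by $\beta$. Then $u_1=u_2$ on $W=E_0[2]$, and any $4$-cycle serves as $\theta$. Proposition \ref{prop-top} with $h=1$ gives a surface with $\chi(\mathcal O_S)=|\beta|^2$ and $K^2=6\chi-4$.
\end{proof}

\end{document}
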